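\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\half}{\tfrac12}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title{Supertraces on the Invariant Observables of Rational Calogero
Models based on the Classical Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superalgebra of observables of the rational Calogero model has $Q_R$
supertraces, a number which depends on the root system $R$ but not on
the coupling $\nu$. We determine, for the classical root systems, whether
the same holds for its invariant part, the spherical Cherednik algebra.
It does for $A_{n-1}$ and $B_n$. For $D_n$ it holds for all $n$ unless
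$\nu$ is a rational number outside $[0,1]$ with even denominator. At every
such $\nu$ the number of supertraces is asymptotic to $2Q_{D_n}$ as
$n\to\infty$.
\end{abstract}

\section{The superalgebra of invariant observables.}

Let $R\subset\mathbb{R}^n$ be one of the root systems
\[
A_{n-1}=\{e_i-e_j\},\qquad D_n=\{\pm e_i\pm e_j\},\qquad
B_n=D_n\cup\{\pm e_i\}\qquad(i\ne j),
\]
with $n\ge2$ in the case of $D_n$. Denote by $R_v$ the reflection in
$v\in R$ and by $W$ the group generated by these reflections. Fix complex
numbers $\nu_v$, constant on the $W$-orbits in $R$. We write $\nu$ for
their value on $\pm e_i\pm e_j$ and $\kappa$ for their value on $\pm e_i$,
and we omit $\kappa$ from the notation when it plays no special role. The
systems $C_n$ and $BC_n$ give the same algebras as $B_n$.

The algebra of observables $H_R(\nu)$, or rational Cherednik algebra
\cite{EG}, is generated by $W$, commuting elements $x_1,\dots,x_n$ and
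commuting elements $y_1,\dots,y_n$. Both families transform under $W$ as
coordinates, and
\begin{equation}\label{rel}
[y_i,x_j]=\delta_{ij}+\sum_{v\in R}\nu_v\frac{v_iv_j}{(v,v)}R_v .
\end{equation}
It is represented faithfully by taking for $y_i$ the Dunkl operators
\cite{Du}
\[
y_i=\partial_i+\half\sum_{v\in R}\nu_v\frac{v_i}{(x,v)}(1-R_v).
\]
We declare $x_i,y_i$ odd and of filtration degree $1$, and the elements of
$W$ even and of degree $0$.

The Calogero model itself is obtained on $W$-invariant wave functions. Its
{\it superalgebra of invariant observables} is
\[
U_R(\nu)=eH_R(\nu)e,\qquad e=\frac1{|W|}\sum_{g\in W}g .
\]
It acts faithfully on invariant functions by differential operators. For
all $\nu$, the algebra $\gr U_R(\nu)$ is $\cO_R=\C[x,y]^W$ with the usual
Poisson bracket \cite{EG}.

The elements
\begin{equation}\label{sl2}
E=\sum_i x_i^2,\qquad F=\sum_i y_i^2,\qquad
h=\sum_i x_iy_i+\frac n2+\half\sum_{v\in R}\nu_vR_v
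\end{equation}
commute with $W$ and span $\sltwo$, with $[F,E]=4h$, $[h,x_i]=x_i$ and
$[h,y_i]=-y_i$. The eigenvalues of $h$ and of $\operatorname{ad}h$ are
called {\it weights}. The adjoint action of $\sltwo$ preserves the
filtration, so it is locally finite. For $R=B_n$ the element $F$ acts on
invariant functions as
\begin{equation}\label{rad}
F=\sum_i\partial_i^2
+4\nu\sum_{i<j}\frac{x_i\partial_i-x_j\partial_j}{x_i^2-x_j^2}
+2\kappa\sum_i\frac1{x_i}\partial_i .
\end{equation}
For $R=D_n$ the same formula holds with $\kappa=0$.

Let $t_i$ be the change of sign of the $i$-th coordinate. Conjugation by
$t_1$ splits $U_{D_n}(\nu)$ into two eigenspaces:
\begin{equation}\label{split}
U_{D_n}(\nu)=U^+\oplus U^-,\qquad U^+=U_{B_n}(\nu,0).
\end{equation}
The elements of $U^+$ are even, and those of $U^-$ have the parity of $n$.

\section{Supertraces on $U_R(\nu)$.}

By a {\it supertrace} we mean a linear functional which vanishes on all
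supercommutators. Each supertrace gives an invariant bilinear form
$str(fg)$, whose kernel is an ideal. Supertraces on algebras such as
$U_R(\nu)$ are also the data from which even short star-products are built
\cite{ESt}. Let $S_R(\nu)$ be the dimension of the space of supertraces on
$U_R(\nu)$.

For the full algebra the count is known. By the theorem of Konstein
\cite{K} (see \cite{KV} for type $A$, and also \cite{KT}), for every $\nu$
the space of supertraces on $H_R(\nu)$ has dimension $Q_R$, the number of
conjugacy classes of $W$ without eigenvalue $-1$. Ordinary traces are
counted by the classes without eigenvalue $+1$ \cite{KT}.

These numbers are found from signed cycle types. An element has no
eigenvalue $-1$ when its positive cycles have odd length and its negative
cycles have even length. Hence $Q_{A_{n-1}}$ is the number of partitions of
$n$ into odd parts, $Q_{B_n}$ is the number $p(n)$ of all partitions, and
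$Q_{D_n}$ is the number of partitions with an even number of even parts.
Thus
\begin{equation}\label{QD}
Q_{D_n}=\half\bigl(p(n)+q(n)\bigr)\sim\half\,p(n),
\end{equation}
where $q(n)$ counts the partitions into distinct odd parts. The number of
traces on $H_{D_n}(\nu)$ is $\half(p(n)+(-1)^nq(n))$.

Outside a countable union of hyperplanes in the space of couplings,
$H_R(\nu)$ is simple \cite{BEG}. It is then Morita equivalent to
$U_R(\nu)$, and so $S_R(\nu)=Q_R$. At the aspherical couplings, which were
found for $B_n$ in \cite{DG}, the idempotent $e$ gives no Morita
equivalence and this argument says nothing.

Traces at such couplings have been controlled through the classical limit.
Etingof and Schedler computed the Poisson traces for $B_n$ \cite{ES1} and
for $A_{n-1}$ \cite{ES2}, and their results imply that the number of
ordinary traces is constant in these types. For $B_n$ this covers the
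supertraces too, since $U_{B_n}$ is purely even. For $D_n$ with $n$ large,
Schedler showed in an appendix to \cite{ES2} that there are more Poisson
traces than traces at $\nu=0$. This leaves open whether the additional
Poisson traces survive quantization at some other coupling.

Call $\nu$ {\it exceptional} if
\begin{equation}\label{exc}
\nu=\frac{2b-1}{2(b-a)}\qquad
\text{for some positive integers } a\ne b .
\end{equation}
Equivalently, $\nu=r/s$ in lowest terms, $s>0$ is even and
$\nu\notin[0,1]$. One can then take $2b-1=|r|$ and $2a-1=|r-s|$.

\begin{theorem}\label{main}
{\rm i)} For $R=A_{n-1}$ and $R=B_n$ one has $S_R(\nu)=Q_R$ at all
couplings.

{\rm ii)} If $\nu$ is not exceptional, then $S_{D_n}(\nu)=Q_{D_n}$ for all
$n$.

{\rm iii)} If $\nu$ is given by {\rm(\ref{exc})}, then
\[
p(n-ab)\le S_{D_n}(\nu)\le p(n)\qquad\text{for } n\ge ab,
\]
and consequently $S_{D_n}(\nu)/Q_{D_n}\to2$ as $n\to\infty$.

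Statements {\rm ii)} and {\rm iii)} also hold for ordinary traces, with
$Q_{D_n}$ replaced by the number of traces on $H_{D_n}(\nu)$.
\end{theorem}

For example, the repulsive coupling $\nu=3/2$ is exceptional, with $a=1$
and $b=2$. The algebra $H_{D_{11}}(3/2)$ has $29$ supertraces, while
$U_{D_{11}}(3/2)$ has at least $p(9)=30$. In particular, the dimension of
the zeroth Hochschild homology of a spherical Cherednik algebra of a Weyl
group can depend on the parameter.

Theorem \ref{main} gives $S_{D_n}(\nu)$ at the exceptional couplings only
asymptotically. We do not find its exact value there, and we do not treat
the nonclassical root systems.

\section{The classical limit and the root systems $A_{n-1}$ and $B_n$.}

Let $\cP=\cP^+\oplus\cP^-$ be the Poisson algebra of polynomials in one
pair of variables $x,y$, split into its even and odd parts. Writing $S^n$
for symmetric tensors, we have
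\[
\cO_{A_{n-1}}=S^n\cP,\qquad \cO_{B_n}=S^n\cP^+,\qquad
\gr U^\pm=S^n\cP^\pm .
\]
For $g\in\cP$ put $\hat g=\sum_i g(x_i,y_i)$. The method of the next lemma,
and its part ii), are those of \cite{ES1}.

\begin{lemma}\label{class}
{\rm i)} In $S^n\cP$, the span of all $\{\hat g,\phi\}$ with $g\in\cP^+$
and all $\hat g\phi$ with $g\in\cP^-$ has codimension at most
$Q_{A_{n-1}}$.

{\rm ii)} In $S^n\cP^+$, the span of all $\{\hat g,\phi\}$ with
$g\in\cP^+$ has codimension at most $p(n)$.

{\rm iii)} The space $S^n\cP^-$ is generated from $x_1\cdots x_n$ by the
operators $\{\hat g,\cdot\}$, $g\in\cP^+$.
\end{lemma}

All the subspaces in question are graded, so it suffices to consider
functionals $T$ supported in finitely many degrees. Such a $T$ is the same
as the function $\varphi(f)=T(f\otimes\dots\otimes f)$, which is a
homogeneous polynomial of degree $n$ in finitely many Taylor coefficients
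of $f$. If $T$ kills the brackets, then $\varphi$ is invariant under $SL_2$
and under $\exp\{g,\cdot\}$ for homogeneous $g\in\cP^+$ of degree at least
$4$. If $T$ kills the products in i), then $\varphi$ is invariant under
$f\mapsto e^gf$, $g\in\cP^-$. We count such invariants.

i) The constant term $f(0)$ is an invariant of degree $1$. An invariant
which vanishes on the hyperplane $f(0)=0$ is $f(0)$ times an invariant of
degree $n-1$. A generic $f$ in this hyperplane can be moved by $SL_2$ so
that its linear part is $u_0x$, $u_0\ne0$. We now remove terms in order of
increasing degree. An odd monomial of degree at least $3$ has the form
$\{g,u_0x\}$ with $g$ even. An even monomial divisible by $x$ has the form
$g\,u_0x$ with $g$ odd. The corresponding transformation removes the given
term and otherwise alters only terms of higher degree. To any given order,
$f$ is therefore equivalent to
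\[
u_0x+\sum_{j\ge1}u_jy^{2j}.
\]
By invariance under the diagonal torus of $SL_2$, the restriction of
$\varphi$ to these series is a polynomial in the monomials $u_0^{2j}u_j$,
of degrees $3,5,7,\dots$. Induction on $n$ bounds the dimension of the
space of invariants by the number of partitions of $n$ into the parts
$1,3,5,\dots$.

ii) Now $f$ is even. As before we pass to the hyperplane $f(0)=0$. On it
the discriminant of the quadratic part is an irreducible invariant of
degree $2$, and we pass in the same way to its zero set. There a generic
$f$ has quadratic part equivalent to $u_1x^2$, $u_1\ne0$. An even monomial
of degree at least $4$ which is divisible by $x$ has the form
$\{g,u_1x^2\}$ with $g$ even. Hence $f$ is equivalent to
$u_1x^2+\sum_{j\ge2}u_jy^{2j}$. The torus invariants are the polynomials in
$u_1^ju_j$, $j\ge2$, of degrees $3,4,5,\dots$. Together with the degrees
$1$ and $2$ this gives the bound $p(n)$.

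iii) If $T$ kills the subspace generated by $x_1\cdots x_n$, then $\varphi$
vanishes on the orbit of $f=x$. By the reduction used in i), this orbit
contains, to any order, every odd $f$ with nonzero linear part. So
$\varphi=0$, and the lemma is proved.

\medskip
The operator $\{\widehat{xy},\cdot\}$ multiplies an element by its weight,
up to sign. So $x_1\cdots x_n$ is itself a bracket, and Lemma \ref{class}
iii) gives, by induction on the degree,
\begin{equation}\label{odd}
U^-=[U^+,U^-].
\end{equation}
Let $\cT^\pm(\nu)$ be the space of traces $T$ on $U^+$ such that
\[
T(fg)=\pm T(gf)\qquad\text{for all } f,g\in U^- .
\]
By (\ref{odd}), the space of traces on $U_{D_n}(\nu)$ is $\cT^+(\nu)$. The
space of supertraces is $\cT^+(\nu)$ for even $n$ and $\cT^-(\nu)$ for odd
$n$.

\begin{lemma}\label{semi}
Each of the functions $S_R(\nu)$ and $\dim\cT^\pm(\nu)$ takes its minimal
value on a nonempty Zariski open set of couplings. The minimum of
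$S_R(\nu)$ is $Q_R$. For $R=A_{n-1}$ and $R=B_n$ one has $S_R(\nu)=Q_R$
everywhere.
\end{lemma}

The brackets in Lemma \ref{class} are leading terms of supercommutators.
So is $\hat g\phi$ for odd $g$ and odd $\phi$. For odd $g$ and even $\phi$
the product $\hat g\phi$ is a sum of elements of odd weight, and hence is a
bracket with $\widehat{xy}$. Therefore $U_R(\nu)$ is spanned modulo
supercommutators by lifts of a homogeneous basis of a complement to the
subspace described in Lemma \ref{class} i) or ii). For $R=A_{n-1},B_n$ this
gives $S_R(\nu)\le Q_R$.

The same argument applies when the couplings are indeterminates. So each of
the functions in the lemma is the dimension of the fibre of a finitely
generated module over the ring of polynomials in the couplings. Such a
dimension is minimal on a nonempty Zariski open set. This set contains
couplings at which $H_R(\nu)$ is simple, so the minimum of $S_R(\nu)$ is
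$Q_R$. This proves Lemma \ref{semi} and Theorem \ref{main} i).

\medskip
We also need the following known fact, which goes back to Wallach
\cite{Wa} (see also \cite{BEG}).

\begin{lemma}\label{gen}
For $R=B_n$ and $R=D_n$, and for all couplings, $U_R$ is generated by
$\C[x]^W$ and $F$.
\end{lemma}

Indeed, the leading terms of the subalgebra they generate form a Poisson
subalgebra of $\cO_R$. Repeated brackets of $\sum_iy_i^2$ with the even
power sums of the $x_i$ span all $\hat g$, $g\in\cP^+$, and these generate
the algebra $S^n\cP^+$. For $D_n$ the subalgebra also contains
$x_1\cdots x_n$, and Lemma \ref{class} iii) applies.

\section{A homomorphism from $U_{D_n}$ onto $U_{B_{n-ab}}$ at the
exceptional couplings.}

In this section $\nu$ is given by (\ref{exc}), and $N=ab$. The idea is to
freeze $N$ of the particles at the origin. For $b=1$ this is done by
restricting functions to the subspace where $N$ coordinates vanish, and
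Feigin \cite{Fe} showed that this takes the Calogero operator of type $D_n$
to one of type $B_{n-N}$. For general $b$ we replace evaluation at the
origin by a one-dimensional representation of $U_{D_N}(\nu)$. It comes from
a rectangular Young diagram, as do the aspherical couplings of \cite{DG}.

\begin{lemma}\label{char}
There is a unital homomorphism $\chi:U_{D_N}(\nu)\to\C$. It vanishes on the
elements of nonzero weight.
\end{lemma}

Let $\tau$ be the irreducible representation of $S_N$ whose diagram has $b$
rows of length $a$. Let the sign changes in $W(D_N)$ act on it trivially.
Let $\Delta=\C[x]\otimes\tau$ be the standard $H_{D_N}(\nu)$-module, in
which the $y_i$ kill $1\otimes\tau$. The sum of all transpositions acts on
$\tau$ by the sum of the contents of the diagram, which is $N(a-b)/2$. By
(\ref{sl2}) and (\ref{exc}), the vectors of degree $d$ in $\Delta$ have
weight
\begin{equation}\label{wt}
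d+\frac N2+\nu N(a-b)=d-N(b-1).
\end{equation}
The $U_{D_N}(\nu)$-module $e\Delta$ is the direct sum of
\[
\Delta^+=\bigl(\C[x_1^2,\dots,x_N^2]\otimes\tau\bigr)^{S_N}
\qquad\text{and}\qquad \Delta^-=x_1\cdots x_N\,\Delta^+ ,
\]
and $\sltwo$ preserves both summands. By the hook formula
\cite[Chapter I]{Ma}, the Hilbert series of $\Delta^+$ is
\[
\frac{t^{N(b-1)}}{\prod_{\rm boxes}(1-t^{2\,{\rm hook}})}
=t^{N(b-1)}(1+t^2+\dots).
\]
The coefficient of $t^2$ is $1$ because a rectangle has exactly one hook of
length $1$. Comparing with (\ref{wt}), we see that all weights of $e\Delta$
are nonnegative, that the weight $0$ space is a line $\C v_0$, and that the
weight $2$ space of $\Delta^+$ is $\C\,Ev_0$.

Let $\ell$ be the functional on $e\Delta$ which equals $1$ on $v_0$ and
vanishes on the other weight spaces. Clearly $\ell\circ E=\ell\circ h=0$.
Since $FEv_0=EFv_0+4hv_0=0$ and $F\Delta^-\subset\Delta^-$, we also have
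$\ell\circ F=0$. Hence $u\mapsto\ell\circ u$ is a map of $\sltwo$-modules
from $U_{D_N}(\nu)$ to the dual of $e\Delta$. Its image is a sum of
finite-dimensional $\sltwo$-modules, so the weights of the image are
symmetric about zero. But $\ell\circ u=0$ whenever $u$ has positive weight.
Therefore $\ell\circ u=0$ whenever $u$ has nonzero weight. For $u$ of
weight zero, $\ell\circ u$ is a multiple of $\ell$. So
$\ell\circ u=\chi(u)\ell$ for all $u$, and $\chi$ is the required
homomorphism.

\begin{theorem}\label{hom}
Let $n=N+m$ with $m\ge0$. For some $\kappa$ there is a surjective
homomorphism
\[
U_{D_n}(\nu)\longrightarrow U_{B_m}(\nu,\kappa)
\]
which vanishes on $U^-$. Here $U_{B_0}=\C$.
\end{theorem}

For $m=0$ take $\chi$. For $m\ge1$ we expand the operators near a stratum,
in the manner of \cite{BE}. Call the coordinates
$w_1,\dots,w_N,x_1,\dots,x_m$. Let $\cD'=\bigoplus_r\cD'_r$ be the algebra
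of differential operators in $w$ with poles along $w_i=\pm w_j$, graded by
the degree of homogeneity. On its subalgebra $U'=U_{D_N}(\nu)$ this is the
grading by weights. Let $\cD''$ be the algebra of differential operators in
$x$ with rational coefficients. Expanding every $(x_i\pm w_j)^{-1}$ in
powers of $w_j$ gives a homomorphism from $U_{D_n}(\nu)$ to the algebra of
formal series
\[
\sum_{r\ge r_0}P_r,\qquad P_r\in\cD'_r\otimes\cD'' .
\]

We claim that all the $P_r$ which arise lie in $U'\otimes\cD''$. By Lemma
\ref{gen} it suffices to check this for invariant polynomials and for $F$.
An invariant polynomial is $W(D_N)$-invariant as a function of $w$. For
$F$, formula (\ref{rad}) gives
\begin{equation}\label{exp}
F=F_w+F_x+4\nu\sum_{r\ge0}\sum_{i=1}^m x_i^{-2r-2}
\Bigl(\Bigl(\sum_jw_j^{2r}\Bigr)x_i\partial_{x_i}
-\sum_jw_j^{2r+1}\partial_{w_j}\Bigr),
\end{equation}
where $F_w$ and $F_x$ are the operators (\ref{rad}) with $\kappa=0$ in the
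variables $w$ and $x$. The operator $\sum_jw_j^{2r+1}\partial_{w_j}$
belongs to $U'$, because it is the restriction of $\sum_jw_j^{2r+1}y_j$ to
invariant functions. The claim follows.

By Lemma \ref{char}, the map $\sum_rP_r\mapsto(\chi\otimes1)(P_0)$ is
multiplicative on such series. We obtain a homomorphism
$U_{D_n}(\nu)\to\cD''$. It sends an invariant polynomial $f(w,x)$ to
$f(0,x)$. By (\ref{exp}) it sends $F$ to
\begin{equation}\label{im}
F_x+4\nu N\sum_i\frac1{x_i}\partial_{x_i}-4\nu\theta\sum_i\frac1{x_i^2},
\qquad \theta=\chi\Bigl(\sum_jw_j\partial_{w_j}\Bigr).
\end{equation}
Compose it with the automorphism
$\partial_{x_i}\mapsto\partial_{x_i}+\gamma/x_i$ of $\cD''$, where $\gamma$
is a root of
\[
\gamma(\gamma-1)+4\nu N\gamma=4\nu\theta .
\]
This automorphism fixes the second sum in (\ref{rad}). By the choice of
$\gamma$, it turns (\ref{im}) into the operator (\ref{rad}) in $m$
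variables with $\kappa=\gamma+2\nu N$. The polynomials $f(0,x)$ make up
exactly $\C[x]^{W(B_m)}$. So by Lemma \ref{gen}, applied to both algebras,
the image is $U_{B_m}(\nu,\kappa)$.

Finally, $U_{D_n}(\nu)$ is generated by $F$ and the even power sums, which
lie in $U^+$, and by the product of all $n$ coordinates, which lies in
$U^-$. For every $m\ge0$ this product is sent to zero. Hence all of $U^-$
is sent to zero, and Theorem \ref{hom} is proved.

\section{The equality $U^-U^-=U^+$ at all other couplings.}

In this section $H=H_{B_n}(\nu,0)$. Let $s_{ij}$ be the transpositions,
$s_i=s_{i,i+1}$, and let $c=s_{n-1}\cdots s_1$. Consider the Dunkl--Opdam
elements \cite{DO} and the intertwiners used in \cite{Gr}:
\[
z_i=x_iy_i+\half+\nu\sum_{j>i}s_{ij}(1+t_it_j),\qquad
\Phi=x_nc,\qquad \Psi=y_1c^{-1}.
\]
The $z_i$ and $t_j$ commute with each other, and $s_i$ commutes with $z_j$
for $j\ne i,i+1$. The following relations are consequences of (\ref{rel});
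see \cite{Gr}:
\begin{gather}
s_iz_i=z_{i+1}s_i+\nu(1+t_it_{i+1}),\label{sz}\\
z_i\Phi=\Phi z_{i+1},\qquad z_{i+1}\Psi=\Psi z_i\qquad(i<n),\nonumber\\
z_n\Phi=\Phi(z_1+1),\qquad z_1\Psi=\Psi(z_n-1),\nonumber\\
\Psi\Phi=z_1+\half,\qquad \Phi\Psi=z_n-\half .\nonumber
\end{gather}

Let $M$ be an $H$-module on which the $z_i$ act locally finitely. We label
a joint generalized eigenspace of the $z_i$ and $t_i$ by a sequence of $n$
entries, the $i$-th entry being the eigenvalue $\sigma_i$ of $z_i$ together
with the sign of $t_i$. (Such weight modules are studied systematically in
\cite{LW}.) The relations above give three rules.

\begin{itemize}
\item[(a)] $\Phi$ moves the first entry to the end, adds $1$ to it and
changes its sign. It is injective if $\sigma_1\ne-\half$.
\item[(b)] $\Psi$ moves the last entry to the beginning, subtracts $1$ from
it and changes its sign. It is injective if $\sigma_n\ne\half$.
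\item[(c)] $s_i$ interchanges the entries $i$ and $i+1$ if their signs are
opposite.
\end{itemize}

Let $M^\pm\subset M$ be the subspace where $t_i=\pm1$ for all $i$. By
(\ref{sz}), both are modules over the degenerate affine Hecke algebra
$\mathbb{H}=\C[z]\otimes\C[S_n]$, in which $s_iz_i=z_{i+1}s_i+2\nu$. We
want to carry an $S_n$-invariant vector from $M^+$ to $M^-$.

Let $I,J$ be multisets of complex numbers of sizes $r$ and $n-r$, where
$0\le r\le n$. For an $\mathbb{H}$-module $L$ which is locally finite over
$\C[z]$, let $L[I,J]$ be the sum of the generalized eigenspaces whose first
$r$ eigenvalues form $I$ and whose other eigenvalues form $J$. Put
$G=S_r\times S_{n-r}$.

\begin{lemma}\label{hecke}
Suppose that $\sigma'\ne\sigma+2\nu$ for all $\sigma\in I$, $\sigma'\in J$.

{\rm i)} If $L[I,J]$ contains a nonzero $G$-invariant vector, then $L$
contains a nonzero $S_n$-invariant vector.

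{\rm ii)} Suppose also that $I$ and $J$ have no common value. Let $v\ne0$
be an $S_n$-invariant vector on which the symmetric polynomials in $z$ act
by evaluation at $I\cup J$. Then the component of $v$ in $L[I,J]$ is
nonzero and $G$-invariant.
\end{lemma}

Let $\epsilon$ and $\epsilon_G$ be the symmetrizers of $S_n$ and $G$. We
use two standard facts about $\mathbb{H}$. The subalgebra $\C[z]^G$
commutes with $G$. The module $\mathbb{H}\epsilon\cong\C[z]$ is faithful,
and $\epsilon$ acts on it by
\[
f\longmapsto\frac1{n!}\sum_{g\in S_n}g\Bigl(f\prod_{i<j}
\frac{z_i-z_j+2\nu}{z_i-z_j}\Bigr),
\]
where $g$ permutes the variables. For $f\in\C[z]^G$ the sum over $G$ can be
performed, by the same formula for the two factors of $G$ applied to $1$.
The result is
\begin{equation}\label{efe}
\epsilon f\epsilon=C\,\partial(\Pi f)\,\epsilon ,
\end{equation}
where $C=\binom nr^{-1}$ and
\[
\Pi=\prod_{i\le r<j}(z_i-z_j+2\nu),\qquad
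\partial(f)=\sum_{g\in S_n/G}g\Bigl(f\Big/\prod_{i\le r<j}(z_i-z_j)\Bigr).
\]
The hypothesis of the lemma says that $\Pi$ does not vanish at the point
$(I,J)$.

The form $\partial(ff')$ on the free $\C[z]^{S_n}$-module $\C[z]^G$ is the
equivariant Poincar\'e pairing of a Grassmannian. It is perfect, so there
are dual bases $f_\alpha$, $f'_\alpha$. Applying both sides to an element
of the faithful module and using (\ref{efe}), we get
\[
\sum_\alpha f_\alpha\,\epsilon\,f'_\alpha=C\,\Pi\,\epsilon_G .
\]
Since $\Pi$ is invertible on $L[I,J]$, the right-hand side does not kill a
nonzero $G$-invariant vector of $L[I,J]$. Hence $\epsilon L\ne0$, which is
i).

For ii), choose $f\in\C[z]^G$ such that $f-1$ vanishes to high order on the
$G$-orbit of the point $(I,J)$, and $f$ vanishes to high order on the rest
of its $S_n$-orbit. Then $fv$ is the component of $v$ in $L[I,J]$, and it
is $G$-invariant. Evaluate the polynomial $\partial(\Pi f)$ at $(I,J)$ as a
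limit along a generic line. As $I$ and $J$ have no common value, the
stabilizer of this point lies in $G$, so the terms with $g\notin G$ tend to
zero. The term with $g=1$ has a finite nonzero limit. By (\ref{efe}),
$\epsilon fv$ is a nonzero multiple of $v$. So $fv\ne0$, and the lemma is
proved.

\begin{theorem}\label{shift}
If $\nu$ is not exceptional, then $U^-U^-=U^+$.
\end{theorem}

Let $e$ be the symmetrizer of $W(D_n)$, and put $e_\pm=e(1\pm t_1)/2$. Then
$e_\pm M$ is the space of $S_n$-invariants in $M^\pm$. Since
$eHe=U_{D_n}(\nu)\oplus U_{D_n}(\nu)t_1$, we have
\[
e_+He_+=U^+e_+,\qquad e_+He_-He_+=U^-U^-e_+ .
\]
So it suffices to prove that $e_+\in He_-H$.

Suppose not. Then $e_+$ is a nonzero idempotent of $H/He_-H$, so it does
not lie in the Jacobson radical of this algebra. Hence some primitive ideal
of $H$ contains $e_-$ but not $e_+$. By Ginzburg's theorem \cite{Gi}, every
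primitive ideal of a rational Cherednik algebra is the annihilator of the
simple quotient of a standard module. The weight spaces of such a module
are finite-dimensional, and the $z_i$ preserve them. We thus have a module
$M$, locally finite over $\C[z]$, with
\begin{equation}\label{contra}
e_+M\ne0,\qquad e_-M=0 .
\end{equation}

Choose an eigenvector $v\in e_+M$ of the symmetric polynomials in $z$, and
let $\Sigma$ be the corresponding multiset of $n$ numbers. Consider the set
\[
\Gamma=\bigl\{\half+2\nu(a-1)+2(1-\nu)(b-1):\ a,b=1,2,3,\dots\bigr\}.
\]
It contains $\half$ and is closed under adding $2\nu$ and $2-2\nu$. It
contains $-\half$ only if $2b-1=2\nu(b-a)$ for some $a,b$, which is
(\ref{exc}). So $-\half\notin\Gamma$. Let $I$ consist of the elements of
$\Sigma$ which lie in $\Gamma$, let $J$ consist of the others, and let $r$
be the size of $I$. For $\sigma\in I$ and $\sigma'\in J$ we then have
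\begin{equation}\label{ineq}
\sigma\ne-\half,\quad \sigma'\ne\half,\quad \sigma'\ne\sigma,\quad
\sigma'\ne\sigma+2\nu,\quad \sigma+1\ne(\sigma'-1)+2\nu .
\end{equation}

By Lemma \ref{hecke} ii), the component $v'$ of $v$ in $M^+[I,J]$ is
nonzero and $S_r\times S_{n-r}$-invariant. Apply to it the element
\begin{equation}\label{theta}
\Theta=\Psi^{\,n-r}\,c^{-r}\,\Phi^r
=y_1\cdots y_{n-r}\;x_{n-r+1}\cdots x_n\;c^r .
\end{equation}
We follow the three factors in turn. By (a) and (\ref{ineq}), $\Phi^rv'$ is
nonzero. Its entries are $J$ with sign $+$, followed by $I+1$ with sign
$-$. The permutation $c^{-r}$ moves the second block past the first. It is
a product of transpositions $s_i$, each of which exchanges an entry of one
block with an entry of the other. So by (c) the entries become $I+1$ with
sign $-$, followed by $J$ with sign $+$. Finally, (b) and (\ref{ineq}) give
\[
0\ne\Theta v'\in M^-[J-1,\,I+1].
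\]

The second expression in (\ref{theta}) shows that $\Theta v'$ is
$S_{n-r}\times S_r$-invariant. The last inequality in (\ref{ineq}) is the
hypothesis of Lemma \ref{hecke} for the pair $(J-1,I+1)$. By part i) of
that lemma, $e_-M\ne0$. This contradicts (\ref{contra}) and proves Theorem
\ref{shift}.

\section{The number of supertraces on $U_{D_n}(\nu)$.}

By (\ref{split}) and Lemma \ref{semi}, the space $\cT$ of all traces on
$U^+$ has dimension $p(n)$ for every $\nu$. It contains $\cT^+(\nu)$ and
$\cT^-(\nu)$. This gives the upper bound in Theorem \ref{main} iii).

Suppose first that $\nu$ is not exceptional. By Theorem \ref{shift} we can
write $1=\sum_if_ig_i$ with $f_i,g_i\in U^-$. For $T\in\cT$ define a
functional on $U^+$ by
\[
T^*(u)=\sum_iT(g_iuf_i).
\]
For $f,g\in U^-$ we get
\[
T^*(fg)=\sum_iT(g_if\cdot gf_i)=\sum_iT(gf_i\cdot g_if)=T(gf).
\]
It follows that $T^*(ufg)=T(guf)=T^*(fgu)$ for $u\in U^+$. Since the
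products $fg$ span $U^+$, the functional $T^*$ is a trace and $T^{**}=T$.
The eigenspaces of this involution of $\cT$ are $\cT^\pm(\nu)$. Therefore
\begin{equation}\label{sum}
\dim\cT^+(\nu)+\dim\cT^-(\nu)=p(n)
\end{equation}
at every nonexceptional $\nu$. By Lemma \ref{semi} there is a
nonexceptional $\nu$ at which both terms are minimal. So the two minima add
up to $p(n)$, and (\ref{sum}) forces both terms to be minimal at every
nonexceptional $\nu$. The minima are attained where $H_{D_n}(\nu)$ is
simple. Hence $U_{D_n}(\nu)$ has as many supertraces, and as many traces,
as $H_{D_n}(\nu)$. This is Theorem \ref{main} ii).

Now let $\nu$ be given by (\ref{exc}), and let $n\ge ab$. By Lemma
\ref{semi}, the algebra $U_{B_{n-ab}}(\nu,\kappa)$ has $p(n-ab)$ linearly
independent traces. Their pullbacks under the surjection of Theorem
\ref{hom} are linearly independent traces on $U_{D_n}(\nu)$. They vanish on
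$U^-$ and on $U^-U^-$, so they belong to both $\cT^+(\nu)$ and
$\cT^-(\nu)$. Thus
\[
p(n-ab)\le\dim\cT^\pm(\nu)\le p(n).
\]
By the Hardy--Ramanujan formula, $p(n-ab)/p(n)\to1$ as $n\to\infty$.
Together with (\ref{QD}) this completes the proof of Theorem \ref{main}.

\medskip
By Lemma \ref{class}, $\cO_{D_n}$ has at most $p(n)$ Poisson traces, and it
has at least as many as there are traces on $U_{D_n}(\nu)$ for any $\nu$.
So the ratio of the number of traces on $U_{D_n}(\nu)$ to the number of
Poisson traces has a limit as $n\to\infty$. The limit is $1$ if $\nu$ is
exceptional and $1/2$ otherwise.

\end{document}
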